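\documentclass[12pt]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PSPACE}{\ensuremath{\mathbf{PSPACE}}}
\DeclareMathOperator{\nand}{NAND}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Merge}{Merge}

\begin{document}

\title{Parallel rotor-routing is PSPACE-complete, even with two chips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reachability problem of rotor-routing is solvable in polynomial time, and by the recent solution of the ARRIVAL problem, a single rotor walk can be predicted in polynomial time as well. We show that two simultaneous walks are as hard to predict as possible. For the parallel game (the Propp machine), prediction, reachability and recurrence are \PSPACE-complete, already for two chips on a strongly connected simple digraph with out-degrees at most two. The hardness does not depend on exact synchrony: if a fair coin decides which chip moves next, then it is \PSPACE-hard to tell which of two sinks is likely to be reached first. For simple undirected graphs, the parallel game is known to be predictable in polynomial time. We show that with edge multiplicities given in binary this problem is \PSPACE-complete too, even if the underlying simple graph is a tree of depth two.
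\end{abstract}

\begin{keyword}rotor-routing \sep Propp machine \sep reachability \sep computational complexity
\MSC[2020] 68Q17 \sep 05C57 \sep 05C85
\end{keyword}

\maketitle

\section{Introduction}

In rotor-routing, chips walk on a digraph, and each vertex forwards the chips it receives along its out-edges in cyclic order. If the game ends, then the final configuration is the same for every order of moving the chips \cite{Holroyd08}. In applications, the usual order is the parallel one, where every chip moves once in each step. This process is known as the Propp machine or the multi-agent rotor-router. It is used as a deterministic model of diffusion \cite{CS06} and for patrolling networks \cite{YWB03}.

A game can be exponentially long, so one would like to predict it without playing it. Several results say that this is possible. T\'othm\'er\'esz \cite{Toth} showed that one can decide in polynomial time whether some legal game leads from one configuration to another. Fan and Kim \cite{FK26} recently gave a polynomial algorithm for the ARRIVAL problem of \cite{ARRIVAL}. For explicitly listed edges, it computes the configuration of a one-chip game at any time given in binary, and by moving the chips one after the other, it also gives the final configuration of a game with polynomially many chips. On simple undirected graphs, Chalopin et al.\ \cite{lockin} predict the parallel game in polynomial time for any number of chips. Hardness was known for variants in which some vertices are controlled by players \cite{FGMS}. To our knowledge, the complexity of the parallel game on digraphs and on multigraphs was not known.

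We determine it here. On digraphs, prediction, reachability and recurrence for the parallel game are \PSPACE-complete as soon as there are two chips. (See Theorem \ref{thm:two}.) For one chip, all three are polynomial on simple digraphs by \cite{FK26,Toth}. The hardness persists for every order in which the two chips move at roughly the same speed, and in particular for a random order. (See Theorem \ref{thm:race} and Corollary \ref{cor:random}.) Thus it is easy to tell how a two-chip game ends, and whether a configuration can occur on the way, but it is \PSPACE-hard to tell what typically occurs. Finally, we show that the result of \cite{lockin} does not extend to undirected multigraphs in the succinct encoding of \cite{Toth}, unless $\mathbf{P}=\PSPACE$. (See Theorem \ref{thm:undirected}.)

The proofs store a whole computation in one number, the time by which one chip lags behind the other. The difficulty is that we can only shift this number and take its absolute value. Neither operation increases distances, so information cannot be amplified or copied.

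Several ingredients have precedents. The same two operations govern list scheduling on two machines, which is $\mathbf{P}$-complete by Helmbold and Mayr \cite{HM87}. Kawamura \cite{Kawamura} keeps intermediate results at geometrically separated scales to prove the \PSPACE-completeness of Lipschitz differential equations. Evaluating a formula by a sequence of simple maps, and a quantified formula by an exponentially long sequence driven by a clock, goes back to Barrington \cite{Barrington} and to Cai and Furst \cite{CF91}. Binary counters made of rotors appear in \cite{Propp,ARRIVAL}, and cycles of prime lengths are used to produce long periods in \cite{Kiwi,lockin}.

\subsection{Preliminaries on rotor-routing}

We use the model and the encoding of \cite{Toth}. Digraphs have no loops, and a digraph is \emph{simple} if it has no parallel edges. An undirected graph is viewed as a digraph by replacing each edge with two opposite edges. A \emph{sink} is a vertex with no out-edge.

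Each non-sink vertex $v$ has a cyclic order of its out-edges, and one of these edges, $\varrho(v)$, is its \emph{rotor}. A \emph{configuration} is a pair $(x,\varrho)$, where $x(v)\geq 0$ is the number of chips on $v$. \emph{Routing} $v$ turns its rotor to the next edge and sends one chip along that edge. Routing a sink does nothing. A \emph{legal game} is a sequence of routings, each at a non-sink vertex that has a chip at that moment. If some maximal legal game from a configuration is finite, then all of them have the same length and the same final configuration \cite{Holroyd08}.

We specify the cyclic order and the initial rotor of $v$ together, by the \emph{list} of $v$: the successive chips leaving $v$ go to the successive entries of the list, which is read cyclically. Numbers of chips, and numbers of consecutive parallel edges in a cyclic order, are written in binary.

The effect of a sequence of routings depends only on the number of times each vertex is routed, and it can be computed from these numbers in polynomial time. A \emph{parallel step} from $(x,\varrho)$ routes each vertex $v$ exactly $x(v)$ times. The \emph{parallel game} repeats this step forever. We consider three problems for a given digraph and initial configuration.
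\begin{itemize}
\item \emph{Prediction:} Given a vertex $v$ and a number $t$ in binary, is there a chip on $v$ after $t$ parallel steps?
\item \emph{Parallel reachability:} Does a given configuration occur in the parallel game?
\item \emph{Parallel recurrence:} Does the parallel game return to the initial configuration after a positive number of steps?
\end{itemize}
All three are in \PSPACE. Indeed, the configurations of the game have polynomial size, so we can simulate it with a step counter until it must have repeated a configuration.

Our reductions start from the \PSPACE-complete problem \cite{SM73} of deciding the truth of
\begin{equation}\label{eq:qbf}
\Phi=\exists y_n\,\forall y_{n-1}\cdots\exists y_2\,\forall y_1\ \varphi(y_1,\dots,y_n),
\end{equation}
where $n\geq 2$ is even and $\varphi$ is in conjunctive normal form. We write $[S]$ for the truth value, $0$ or $1$, of a statement $S$.

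\section{Digraphs}\label{sec:digraphs}

The main result of the paper is the following.

\begin{thm}\label{thm:two}
Prediction, parallel reachability and parallel recurrence are \PSPACE-complete, even for two chips on a strongly connected simple digraph with out-degrees at most two.
\end{thm}

We also treat other orders. Call the two chips $A$ and $B$. A word in the letters $A$ and $B$ determines a game: for each letter, we route the vertex of the named chip and let this chip be the one that moves. (If it is on a sink, then nothing happens.) A word is \emph{$\Lambda$-balanced} if in each of its prefixes, the numbers of $A$'s and $B$'s differ by less than $\Lambda$. The word $ABAB\dots$ gives the parallel game, with two letters for each step.

\begin{thm}\label{thm:race}
Fix $0<\varepsilon<1$. From $\Phi$ one can compute in polynomial time a simple digraph with out-degrees at most two and with two sinks $s_1,s_2$, a configuration with two chips, and integers $T$ and $\Lambda\geq\max\{T^{1-\varepsilon},10\sqrt{T}\}$ such that the following hold.
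\begin{enumerate}[label=(\roman*)]
\item Every maximal legal game has $T$ routings and leaves one chip on each sink.
\item In the game of any $\Lambda$-balanced word of length $T$, some chip reaches a sink. The first sink reached is $s_1$ if $\Phi$ is true, and $s_2$ if $\Phi$ is false.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:random}
Suppose that before each move, one of two chips is chosen by an independent fair coin. It is \PSPACE-hard to distinguish whether a given sink is reached first with probability at least $0.99$ or at most $0.01$.
\end{cor}
\begin{proof}
By Kolmogorov's maximal inequality, a uniformly random word of length $T$ fails to be $\Lambda$-balanced with probability at most $T/\Lambda^2\leq 0.01$.
\end{proof}

To prove the theorems, we make the two chips execute programs of the following kind.

\begin{defn}
A \emph{folding program} is a sequence of instructions acting on one integer register $z$. An instruction is either a \emph{fold} or an \emph{addition},
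$$z\leftarrow |z| \qquad\text{or}\qquad z\leftarrow z+a\cdot[j\equiv r \bmod p].$$
The \emph{constant} $a\in\mathbb{Z}$ is written in binary and the \emph{modulus} $p\geq1$ in unary. The program is executed repeatedly, and $j=0,1,2,\dots$ is the number of the current \emph{round}.
\end{defn}

\begin{prop}\label{prop:program}
From $\Phi$ one can compute in polynomial time a folding program $P$ and a positive integer $N$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $P$ contains a fold, its constants are even, and its moduli divide $N$.
\item If $z=1$ initially, then $z=1$ after $N$ rounds.
\item If $z=-1$ initially, then after $N$ rounds $z=1$ if $\Phi$ is true, and $z=-1$ if $\Phi$ is false.
\end{enumerate}
\end{prop}

We postpone the proof to Section \ref{sec:folding}, and first derive the two theorems.

By inserting additions of $0$, we can assume that $P$ begins and ends with an addition and has no two consecutive folds. In particular, it has at least two additions. Let $m$ be the number of its instructions, and put
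\begin{equation}\label{eq:Z}
Z=1+N\sum |a|,
\end{equation}
where the sum is over the additions of $P$. If we start from $z=\pm1$, then the register is odd at all times. It is again $\pm1$ after every $N$ rounds, hence we always have $1\leq |z|\leq Z$.

Additions will be performed by delaying the chips. A \emph{timer} is a set of vertices with their lists, one of which is the \emph{entrance}, such that all edges leaving the set point to one outside vertex, the \emph{exit}. A \emph{pass} is the walk of a single chip from the entrance to the exit.

\begin{lemma}\label{l:timer}
Let $\tau_0,\dots,\tau_{p-1}>p^2$ be integers given in binary. One can construct in polynomial time a timer with out-degrees at most two and with no parallel edges, such that pass number $j=0,1,2,\dots$ takes exactly $\tau_{j \bmod p}$ moves. No pass returns to the entrance. The first $p$ passes visit every vertex of the timer and restore all of its rotors.
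\end{lemma}
\begin{proof}
First we build, for any $\tau\geq1$, a \emph{constant timer}, in which each pass takes $\tau$ moves, visits every vertex and restores the rotors. Here we allow returns to the entrance. For $\tau=1$, take one vertex with one out-edge. Given a constant timer for $\tau$, let its exit be a new vertex $u$, and add $u$ to the timer. If the list of $u$ consists of the new exit alone, we get a constant timer for $\tau+1$. If the list of $u$ is (entrance, new exit), we get one for $2\tau+2$. Hence $O(1+\log\tau)$ vertices suffice for any $\tau$.

Now let $e\geq0$ be minimal with $2^e\geq p$. Then $2^e-p\leq p-1$ and $e+1\leq p$. Take a complete binary tree of depth $e$ in which the list of each inner vertex consists of its two children. Chips started at the root visit the $2^e$ leaves in a fixed cyclic order, and $2^e$ such trips restore the rotors. Give each of the first $2^e-p$ leaves in this order a single edge back to the root, and call the other leaves $u_0,\dots,u_{p-1}$, in order. The entrance is a new vertex with one edge to the root. Pass number $j$ gets to $u_r$ with $r=j\bmod p$, after a number $\sigma_r$ of moves that depends only on $r$. We have
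$$\sigma_r\leq 1+(2^e-p)(e+1)+e\leq p(e+1)\leq p^2.$$
Finally, let $u_r$ be the entrance of a constant timer for $\tau_r-\sigma_r$ leading to the exit.
\end{proof}

Let $\Lambda$ be an integer with $\Lambda>p^2$ for each modulus $p$ of $P$. In particular, $\Lambda\geq2$. We build a digraph $G$ from $m$ \emph{stages}, one for each instruction, arranged in a cycle. Each stage has an entrance for \emph{lane 1} and an entrance for \emph{lane 2}.
\begin{itemize}
\item The stage of an addition $z\leftarrow z+a\cdot[j\equiv r\bmod p]$ consists of two timers from Lemma \ref{l:timer}, one in each lane. The exit of each is the entrance of the same lane in the next stage. Pass number $j$ takes $3\Lambda Z$ moves in lane 1, and $3\Lambda Z+\Lambda a\cdot[j\equiv r \bmod p]$ moves in lane 2.
\item The stage of a fold is a single vertex, which is the entrance for both lanes. Its list consists of the entrances of the next stage, first that of lane 1 and then that of lane 2.
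\end{itemize}
The digraph $G$ is simple and has out-degrees at most two. It is strongly connected, since the lanes meet at a fold. Each pass through a timer takes between $2\Lambda Z$ and $4\Lambda Z$ moves.

We also need a version $G'$ with sinks. Choose $d\geq1$ minimal with $2^d\geq N$. After the last stage, insert a \emph{counter stage} that has a copy of the following gadget in each lane. The gadget has vertices $c_1,\dots,c_d$ and entrance $c_1$. The list of $c_i$ is (the entrance of this lane in the first stage, $c_{i+1}$), where $c_{d+1}$ stands for the sink $s_1$ in lane 1 and for the sink $s_2$ in lane 2. With these lists, the $q$th chip entering the gadget gets to $c_{i+1}$ if and only if $2^i$ divides $q$. We set the initial rotors to their positions after $2^d-N$ chips, which are given by the binary digits of $2^d-N$. Then the first $N-1$ chips go back to the first stage and the $N$th one goes to the sink. Altogether they route $c_i$ exactly $\lceil N/2^{i-1}\rceil$ times.

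The following discussion applies to both $G$ and $G'$. Fix $z_0\in\{-1,1\}$, and put a chip on each entrance of the first stage. We give each chip a \emph{time}, which grows by one when the chip moves. The \emph{time of a move} is the time of the moving chip just before the move. Write $t_1$ and $t_2$ for the times of the chips currently in lanes 1 and 2. Initially one of them is $0$ and the other one is $-\Lambda$, chosen so that $t_2-t_1=\Lambda z_0$.

In the \emph{staged game}, we move both chips through the first stage, one after the other, then we move both through the second stage, and so on. In the stage of a fold, the chip with the smaller time goes first. This is a legal game. It is infinite on $G$, and it ends after $N$ rounds on $G'$.

\begin{lemma}\label{l:staged}
The staged game has the following properties.
\begin{enumerate}[label=(\roman*)]
\item After each stage, $t_2-t_1=\Lambda z$, where $z$ is the corresponding value of the register in the run of $P$ from $z_0$.
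\item If two moves by different chips leave the same vertex, then the time of the later move exceeds that of the earlier one by at least $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Each timer is passed once in each round. Hence in round $j$, the stage of an addition increases $t_2-t_1$ by $\Lambda a\cdot[j\equiv r\bmod p]$. The stage of a fold adds one to both times and puts the chip with the smaller time into lane 1, so it replaces $t_2-t_1$ by its absolute value. The counter stage delays both chips equally.

(ii) If the two moves belong to the same round, then their vertex is the stage of a fold. The earlier move has the smaller time, and the difference is $\Lambda|z|\geq\Lambda$.

Suppose that they belong to different rounds. As $P$ has at least two additions, both chips traverse the stage of some addition between the two moves. Let $\mu$ be the smaller of their times on entering that stage. The larger one is at most $\mu+\Lambda Z$ by (i), so the earlier move has time less than $\mu+\Lambda Z$. The later move has time at least $\mu+2\Lambda Z$.
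\end{proof}

Let $C(z_0)$ be the configuration obtained from the starting position above by letting only the chip with time $-\Lambda$ make its first $\Lambda$ moves. This chip is then inside its first timer and not on the entrance. Both chips now have time $0$.

\begin{lemma}\label{l:balanced}
In the game of any $\Lambda$-balanced word started from $C(z_0)$, each chip follows the same walk as in the staged game.
\end{lemma}
\begin{proof}
We use induction on the length of the word. Suppose that the statement holds for a prefix with $t_A$ letters $A$ and $t_B$ letters $B$. By symmetry, let the next letter be $A$, and let chip $A$ be on a non-sink vertex $v$. The edge it takes is determined by the number of moves that have already left $v$, where we also count the $\Lambda$ moves producing $C(z_0)$.

In the present game, these are the moves of $A$ from $v$ with time less than $t_A$, and the moves of $B$ from $v$ with time less than $t_B$. In the staged game, by Lemma \ref{l:staged}(ii), they are the moves of either chip from $v$ with time less than $t_A$. By the same lemma, $B$ has no move from $v$ whose time differs from $t_A$ by less than $\Lambda$. Since $|t_A-t_B|<\Lambda$, the two sets of moves coincide.
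\end{proof}

In particular, the first $t$ parallel steps from $C(z_0)$ consist of the moves of the staged game with times $0,\dots,t-1$.

\begin{proof}[Proof of Theorem \ref{thm:two}]
We use $G$, with the smallest admissible $\Lambda$. In $N$ rounds of the staged game, each fold accounts for $2N$ moves, and each addition accounts for $6\Lambda ZN+\Lambda aN/p$ moves. The total is an even number $2\Theta$ that is computable in polynomial time and does not depend on $z_0$.

Since all moduli divide $N$, after these rounds all rotors are restored, and the chips are back on the entrances of the first stage. Let $z_1\in\{-1,1\}$ be the value of the register at this point. We have $t_1+t_2=2\Theta-\Lambda$ and $t_2-t_1=\Lambda z_1$, so the two times are $\Theta$ and $\Theta-\Lambda$. The moves with time less than $\Theta$ are therefore the moves of the first $N$ rounds, together with the next $\Lambda$ moves of the chip with time $\Theta-\Lambda$. By Lemma \ref{l:balanced}, $\Theta$ parallel steps take $C(z_0)$ to $C(z_1)$.

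The entrance of lane 2 in the first stage has a chip in $C(1)$ but not in $C(-1)$. Hence starting from $C(-1)$, it has a chip after $\Theta$ steps if and only if $\Phi$ is true. This proves that prediction is \PSPACE-hard.

If $\Phi$ is false, then the game from $C(-1)$ returns to $C(-1)$ after $\Theta$ steps. If $\Phi$ is true, then it is in $C(1)$ after $q\Theta$ steps for every $q\geq1$. In this case it cannot return to $C(-1)$ after $q\geq1$ steps, because then it would be in $C(-1)$ after $q\Theta$ steps as well. As \PSPACE\ is closed under complementation, parallel recurrence is \PSPACE-hard.

Finally, the game returns to a configuration if and only if that configuration occurs in the game started from its successor. Hence parallel reachability is \PSPACE-hard too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:race}]
We use $G'$ and $C(-1)$. Put $\Gamma=N(8Zm+2d)$, which does not depend on $\Lambda$, and take the smallest admissible $\Lambda$ with $\Lambda\geq100\,\Gamma^{\lceil1/\varepsilon\rceil}$. Let $T$ be the number of moves of the staged game with nonnegative time. It can be computed from the counts given above, and $T\leq\Gamma\Lambda$. Hence $100T\leq\Lambda^2$ and $T^{1-\varepsilon}\leq\Lambda^{(1+\varepsilon)(1-\varepsilon)}\leq\Lambda$.

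We can begin the staged game with the chip of time $-\Lambda$. Its last $T$ moves then form a maximal legal game from $C(-1)$, which proves (i).

Now let $t_1$ and $t_2$ be the final times of the chips that end on $s_1$ and $s_2$. Then $t_1+t_2=T$, and $t_2-t_1$ is $\Lambda$ if $\Phi$ is true and $-\Lambda$ otherwise. By Lemma \ref{l:balanced}, in the game of a $\Lambda$-balanced word these chips reach their sinks at their $t_1$th and $t_2$th letters, respectively. Within $T$ letters, this happens for at least one of them. The chip that needs $\Lambda$ more letters cannot be the first, since the word is $\Lambda$-balanced. This proves (ii).
\end{proof}

The same construction shows that the duration of a parallel game is hard to compute, although its number of routings is not.

\begin{cor}
For the parallel game with two chips, it is \PSPACE-complete to decide whether the chips ever meet on a non-sink vertex. The same holds for deciding whether both are on sinks after a given number of steps.
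\end{cor}
\begin{proof}
Both problems are in \PSPACE\ by simulation. In the instance of Theorem \ref{thm:race}, turn $s_1$ and $s_2$ into the entrances of constant timers for $2\Lambda$ and $\Lambda$, respectively. Let their common exit be a new vertex $v$ with one edge to a new sink. By Lemmas \ref{l:staged}(ii) and \ref{l:balanced}, the only non-sink vertex where the chips can meet is $v$. They get there after $t_1+2\Lambda$ and $t_2+\Lambda$ steps, and these numbers are equal if and only if $\Phi$ is true. The game has $T+3\Lambda+2$ routings, so this is also the condition for it to end within $\lfloor(T+3\Lambda+2)/2\rfloor$ steps.
\end{proof}

\section{Folding programs}\label{sec:folding}

In this section we prove Proposition \ref{prop:program}. The basic operation erases a large digit of the register and leaves a small trace of it. For integers $w\geq1$ and $|b|\leq w$, let $\Merge(w,b)$ be the program
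$$z\leftarrow \bigl|\,|z-w|-3w-b\,\bigr|-2w+b.$$
It consists of two folds and three additions of modulus $1$.

\begin{lemma}\label{l:merge}
Let $|s|\leq w$ and $k\in\{0,1,2\}$. Then $\Merge(w,0)$ followed by $\Merge(w,b)$ takes $s+6wk$ to $s+2b\cdot[k<2]$.
\end{lemma}
\begin{proof}
If $|z|\leq w$, then $|z-w|=w-z\leq 3w+b$, so $\Merge(w,b)$ takes $z$ to $z+2b$. If $z\geq5w$, then $|z-w|=z-w\geq3w+b$, so it takes $z$ to $z-6w$. Hence $\Merge(w,0)$ takes $s+6wk$ to $s$ if $k<2$, and to $s+6w$ if $k=2$. Then $\Merge(w,b)$ takes these to $s+2b$ and $s$, respectively.
\end{proof}

By a \emph{formula} we mean a binary tree whose inner nodes are $\nand$ gates and whose leaves are tests $[j\equiv r\bmod p]$. A formula $f$ has a value $f(j)\in\{0,1\}$ for each $j$. The constant $1$ is a test with $p=1$, and $\nand(f,f)$ is the negation $\neg f$.

For $w\geq1$ and $|b|\leq w$, we define a program $\Add(f,w,b)$ recursively. If $f$ is a test, then it is the single addition $z\leftarrow z+2b\cdot f(j)$. If $f=\nand(f',f'')$, then it is
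\begin{equation}\label{eq:rec}
\Add(f',7w,3w);\quad \Add(f'',7w,3w);\quad \Merge(w,0);\quad \Merge(w,b).
\end{equation}

\begin{lemma}\label{l:add}
In round $j$, the program $\Add(f,w,b)$ takes each $s$ with $|s|\leq w$ to $s+2b\cdot f(j)$. If $f$ has depth $h$, then the program has $O(2^h)$ instructions. Its constants are integer combinations of $w$ and $b$, of absolute value at most $4\cdot7^hw$.
\end{lemma}
\begin{proof}
We use induction on $h$, the case of a test being clear. The first part of \eqref{eq:rec} takes $s$ to $s+6wf'(j)$. This has absolute value at most $7w$, so the second part takes it to $s+6w(f'(j)+f''(j))$. Now apply Lemma \ref{l:merge}. The other statements are immediate from \eqref{eq:rec}.
\end{proof}

Next we need to recover the number of the round from its residues. This is a known fact, see Beame, Cook and Hoover \cite{BCH86}. We recall the short argument.

\begin{lemma}\label{l:crt}
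Let $N$ be the product of the first $n$ primes $p_1,\dots,p_n$. In time polynomial in $n$, one can construct formulas of depth $O(\log n)$, with moduli in $\{1,p_1,\dots,p_n\}$, whose values for $0\leq j<N$ are the binary digits of $j$.
\end{lemma}
\begin{proof}
The primes are polynomially bounded in $n$. For $0\leq r<p_i$, compute the number $e_{i,r}\in[0,N)$ that is congruent to $r$ modulo $p_i$ and to $0$ modulo the other primes. The sum
$$X=\sum_{i,r}e_{i,r}\cdot[j\equiv r\bmod p_i]$$
is congruent to $j$ modulo $N$, and $0\leq X<nN$. Hence $j=X-qN$ for the unique $q\in\{0,\dots,n-1\}$ with $qN\leq X<(q+1)N$. Each binary digit of each summand is either $0$ or a test. Sums of polynomially many numbers of polynomial length (by carry-save addition), differences and comparisons all have standard circuits of fan-in two and depth $O(\log n)$. We try all values of $q$ in parallel and select the right one. Rewriting the gates with $\nand$ and expanding the circuit into trees keeps the depth $O(\log n)$, so the trees have polynomial size.
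\end{proof}

We now use the recursion \eqref{eq:rec} twice. First it gives an exponentially long but very regular program that evaluates $\Phi$. Then it lets a short program select, in each round, the next piece of the long one.

\begin{proof}[Proof of Proposition \ref{prop:program}]
Let $\Phi$ be as in \eqref{eq:qbf}, and let $N\geq2^n$ be the product of the first $n$ primes. Write $\varphi(j)$ for the value of $\varphi$ when $y_i$ is the $i$th least significant binary digit of $j$. Consider the complete $\nand$ tree of depth $n$ whose leaves are the constants $\varphi(0),\dots,\varphi(2^n-1)$. Since
$$\nand(\nand(u_1,u_2),\nand(u_3,u_4))=(u_1\wedge u_2)\vee(u_3\wedge u_4),$$
its value is $[\Phi]$.

Apply the recursion \eqref{eq:rec} to this tree with $w=b=4$, treating the constant leaves like tests. The nodes at height $h$ get the parameters $w_h,b_h$ given by
$$w_n=b_n=4,\qquad w_{h-1}=7w_h,\qquad b_{h-1}=3w_h.$$
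By the proof of Lemma \ref{l:add}, the resulting sequence of instructions takes $z=\pm1$ to $z+8[\Phi]$. In this sequence, the addition of leaf $j$ is followed by the merges of those nodes whose last leaf is $j$, in increasing order of height. There is such a node at height $h$ if and only if $2^h$ divides $j+1$. At the very end, we append
\begin{equation}\label{eq:end}
z\leftarrow\Bigl|\,\bigl|\,|z-8|-4\,\bigr|-8\,\Bigr|-4.
\end{equation}
This takes $-1$ to $-1$, and it takes each of $1,7,9$ to $1$. Hence the whole sequence acts on $\pm1$ as required in (ii) and (iii).

For $0\leq j<N$, put
$$g_0(j)=[j<2^n]\cdot\varphi(j),\qquad g_h(j)=[j<2^n]\cdot[2^h\text{ divides }j+1]\quad(1\leq h\leq n).$$
Apart from additions of $0$, the sequence above is exactly what is executed in rounds $j=0,\dots,N-1$ of the following program $Q$, whose instructions have conditions.
\begin{enumerate}
\item If $g_0(j)=1$, add $2b_0$.
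\item For $h=1,\dots,n$: if $g_h(j)=1$, execute $\Merge(w_h,0)$ and $\Merge(w_h,b_h)$.
\item If $g_n(j)=1$, execute \eqref{eq:end}.
\end{enumerate}
The program $Q$ has $O(n)$ instructions. Its constants have $O(n)$ digits and are divisible by $4$. By Lemma \ref{l:crt}, and since $\varphi$ is in conjunctive normal form, each $g_h$ is given by a formula whose depth is logarithmic in the size of $\Phi$.

It remains to remove the conditions. Let $S$ be the sum of the absolute values of the constants of $Q$, and put $D=4+NS$. Then $D$ is divisible by $4$, and $|z|\leq D$ throughout the $N$ rounds of $Q$ started from $\pm1$. Replace each addition of $a$ under a condition $g$ by $\Add(g,2D,a/2)$. Replace each fold under a condition $g$ by
$$\Add(\neg g,2D,D/2);\quad z\leftarrow|z|;\quad\Add(\neg g,2D,-D/2).$$
By Lemma \ref{l:add}, the first replacement adds $a\cdot g(j)$. The second one is a fold if $g(j)=1$. If $g(j)=0$, then it shifts $z$ into $[0,2D]$, where the fold has no effect, and shifts it back.

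The resulting folding program $P$ therefore satisfies (ii) and (iii). By Lemma \ref{l:add}, it can be written down in polynomial time. All the parameters $2D$, $a/2$ and $\pm D/2$ are even, so the constants of $P$ are even. It contains folds and its moduli divide $N$, so (i) holds as well.
\end{proof}

\section{Undirected graphs}

For simple undirected graphs, prediction is polynomial for any number of chips \cite{lockin}. For tree-like multigraphs, the ARRIVAL problem is polynomial by \cite{ACD22}. In contrast, we have the following.

\begin{thm}\label{thm:undirected}
Prediction is \PSPACE-complete for undirected multigraphs. This holds even if the underlying simple graph is a tree of depth two, parallel edges are consecutive in each cyclic order, and there are fewer chips than vertices.
\end{thm}

In Section \ref{sec:digraphs}, the residues of the round number were stored in rotors. Here we store them in the times of additional chips. We first replace folding programs by programs that do not see the round number.

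A \emph{sorting program} acts on $k\geq2$ integer registers, and it is a sequence of \emph{layers}, executed repeatedly in rounds. A layer may first \emph{sort}, which means that it puts the smaller of the contents of registers 1 and 2 into register 1, and the larger into register 2. Then, simultaneously for all $i$, it adds a constant $a_i$ to the content of register $i$ and moves the result to register $\gamma(i)$, where $\gamma$ is a permutation. A bounded number of layers can sort any two or three given registers.

\begin{lemma}\label{l:sorting}
From $\Phi$ one can compute in polynomial time a sorting program, initial contents of its registers, and integers $N$ and $y$, such that register 2 contains $y$ after $N$ rounds if and only if $\Phi$ is true.
\end{lemma}
\begin{proof}
We simulate the program $P$ of Proposition \ref{prop:program}. As before, let $m$ be its number of instructions, and let $Z$ be given by \eqref{eq:Z}. Registers 1 and 2 hold numbers $\alpha$ and $\beta$ with $z=\beta-\alpha$, and initially $(\alpha,\beta)=(0,-1)$. We simulate a fold by sorting them, and an addition by performing it on $\beta$. In the first $N$ rounds, this keeps $|\alpha|,|\beta|\leq Z$.

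For each modulus $p$ of $P$, we use $p$ further pairs of registers, indexed by the residues modulo $p$. A pair with contents $(c,c')$ is \emph{on} if $(c,c')=(Z,-Z)$, and it is \emph{off} if $c\leq-2Z$ and $c'\geq2Z$. Initially pair $0$ is on, and the other pairs contain $(-H,H)$ with $H=(3Nm+2)Z$. At the end of each round, we move the contents of each pair $r$ to pair $r+1$. We will see that in round $j<N$, pair $j\bmod p$ is on and the others are off.

To simulate $z\leftarrow z+a\cdot[j\equiv r\bmod p]$, take pair $r$ of modulus $p$, and do the following with the three registers holding $(c,\beta,c')$. Sort the first two. Add $a$ to the first. Sort all three. Add $2Z$ to the first and $-2Z$ to the third. If the pair is on, then this gives
\begin{multline*}
(Z,\beta,-Z)\to(\beta,Z,-Z)\to(\beta+a,Z,-Z)\\
\to(-Z,\beta+a,Z)\to(Z,\beta+a,-Z).
\end{multline*}
So $a$ is added to $\beta$, and the pair stays on. If the pair is off, then both $c$ and $c+a$ are at most $-Z\leq\beta\leq c'$. The sorts do nothing, and the result is $(c+a+2Z,\beta,c'-2Z)$. So $\beta$ is unchanged, and $c$ and $c'$ change by at most $3Z$. This happens at most $Nm$ times, hence the pair stays off by the choice of $H$.

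The simulation is therefore correct for $N$ rounds. Folds preserve $\alpha+\beta$, so at the end $\alpha+\beta=-1+\sum aN/p$, where the sum is over the additions of $P$. Thus the final value of $z$ is $1$ if and only if the final value of $\beta$ is $y=\frac12\sum aN/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undirected}]
The graph has a center $h$ and a number of \emph{branches}. A branch consists of two vertices $u$ and $v$, one edge $hu$, and $K\geq1$ parallel edges $uv$. The list of $u$ has $K$ copies of $v$ followed by $h$, and the list of $v$ has $K$ copies of $u$. A chip sent from $h$ into the branch is next on $h$ after exactly $2K+2$ moves, provided that it is alone there, and it restores the rotors of the branch. We call $2K+2$ the \emph{length} of the branch. It can be any even number that is at least $4$.

Take the sorting program of Lemma \ref{l:sorting}, with $k$ registers and $\ell$ layers. By putting an idle layer in front, we can assume that $\ell\geq2$ and that the first layer does not sort. Number the executed layers by $g=0,1,2,\dots$, so that layer $g+\ell$ repeats layer $g$. Choose an integer $U\geq2$ such that $y$, all constants $a_i$, and all register contents in the first $N+1$ rounds have absolute value less than $U/2$. A layer increases the largest absolute value by at most $\max|a_i|$, so such a $U$ can be computed in polynomial time. Define the \emph{slot} of register $i$ in layer $g$ by $\sigma_g(i)=i$, except that $\sigma_g(1)=2$ if layer $g$ sorts.

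We take $k$ branches for each of the $\ell$ layers, and the list of $h$ goes through them layer by layer. If layer $g$ has permutation $\gamma$ and constants $a_i$, then its $i$th branch gets length
\begin{equation}\label{eq:length}
2\bigl((k+1+\sigma_{g+1}(\gamma(i))-\sigma_g(i))\,U+a_i\bigr).
\end{equation}
This is more than $3U$, and it depends only on $i$ and $g\bmod\ell$. There are $k$ chips, one for each register. We claim that for a suitable initial configuration, if register $i$ contains $x_i$ before layer $g$, then the chip of this register arrives at $h$ for layer $g$ after exactly
\begin{equation}\label{eq:arrival}
2\bigl(((k+1)g+\sigma_g(i))\,U+x_i\bigr)
\end{equation}
parallel steps. Here $0\leq g\leq (N+1)\ell$.

To get this for $g=0$, let $\gamma$ and $a_i$ belong to the last layer. Start one chip in the $i$th branch of the last layer, at the point of its trip where $2(\sigma_0(\gamma(i))U+x_{\gamma(i)})$ moves remain, and set the rotors of the branch accordingly. This number is positive. It is smaller than the length \eqref{eq:length}, since $\sigma_{\ell-1}(i)\leq k$ and $|a_i|+|x_{\gamma(i)}|<U$. A trip just alternates between $u$ and $v$, so this configuration can be computed in polynomial time.

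Suppose that the claim holds up to layer $g$. Since $|x_i|<U/2$, the times \eqref{eq:arrival} are ordered first by the layer, then by the slot, and within a common slot by the content. Registers share a slot only if they are registers 1 and 2 of a layer that sorts. Consider the chips in order of their arrival for layer $g$, breaking a tie arbitrarily. The $i$th of them represents register $i$ after the possible sort, and $h$ sends it into the $i$th branch of the layer. This branch is empty, because its previous user came back for layer $g-\ell+1<g$, if there was one. Adding \eqref{eq:length} to \eqref{eq:arrival}, we see that the chip returns at the time prescribed for register $\gamma(i)$ in layer $g+1$. In particular, it does not return before all chips have arrived for layer $g$. This proves the claim.

Layer $N\ell$ does not sort, so its slot 2 belongs to register 2 alone. Hence there is a chip on $h$ after $2\bigl(((k+1)N\ell+2)U+y\bigr)$ steps if and only if register 2 contains $y$ after $N$ rounds, that is, if and only if $\Phi$ is true.
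\end{proof}

Unlike Theorem \ref{thm:two}, this construction uses an unbounded number of chips. We do not know whether prediction on undirected multigraphs is polynomial for each fixed number of chips. We also leave open the complexity of parallel reachability and parallel recurrence on undirected multigraphs, as the argument above controls the game only for a bounded number of rounds.

\end{document}
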